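\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sT}{\mathsf T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\palg}{\pi_{\mathrm{alg}}}
\newcommand{\pmin}{\pi_{\mathrm{min}}}
\DeclareMathOperator{\Ad}{Ad}
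\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{$p$-adic Hodge parameters in the crystalline representations of split reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split connected reductive group over $\Qp$, and let $\rho$ be a generic crystalline parameter for $G$ with regular Hodge--Tate weights and arbitrary Hodge filtration. We attach to $\rho$ an explicit locally analytic representation $\pmin(\rho)$ of $G(\Qp)$, and prove its local-global compatibility under hypotheses on Galois representations and Selmer groups. For non-critical $\rho$, we show that $\pmin(\rho)$ determines $\rho$, except along an explicit locus in type $G_2$, where it does not. For $\GSp_4$ it determines every $\rho$, critical or not. Outside type $A$, no other simple type has this last property. This extends results of Ding for $\GL_n$ and of Han for $\GSp_4$.
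\end{abstract}

\tableofcontents

\section{Introduction}

One aim of the locally analytic $p$-adic Langlands program is to find the Hodge filtration of a Galois representation inside a representation of a $p$-adic group. For $\GL_n(\Qp)$ and generic crystalline representations with no critical refinement, Ding \cite{Ding} found it in a representation with three socle layers. Breuil and Ding \cite{BD} removed the condition on refinements, and He \cite{He1,He2} has results for $\GL_n$ beyond the crystalline case.

To our knowledge, the only other group treated so far is $\GSp_4(\Qp)$. Han \cite{Han} assumes that the Hodge flag is in general position with respect to all $24$ orderings of the Frobenius eigenlines. He constructs a representation $\pmin(\rho)$ which determines $\rho$, and he proves local-global compatibility, assuming the existence of Galois representations and the vanishing of a Selmer group. He also anticipates an extension of the local theory to more general groups \cite[Rem.~3.19]{Han}.

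We treat every split connected reductive group $G/\Qp$ and every Hodge filtration. In order to use \cite{OS}, we assume $p>2$ if $G$ has a factor of type $B$, $C$ or $F_4$, and $p>3$ if it has a factor of type $G_2$.

Let $H$ be the $C$-group of $G$, with maximal torus $\sT$ and Weyl group $W$. A generic crystalline parameter $\rho:\Gal_{\Qp}\to H(E)$ with regular weights is given by three data: a Frobenius $\varphi\in\sT(E)$, a Hodge--Tate cocharacter $\bh$, and the $\sT$-orbit of a Borel subalgebra $\ff\subset\mathrm{Lie}(H)$, the \emph{Hodge parameter} (\S3.1). The first two are encoded by a locally algebraic representation $\palg$. Refinements are indexed by $W$, and $\rho$ is \emph{non-critical} if all of them are.

To $\ff$ we attach a finite set $S$ of coweights, vectors $x_\nu\in\ff$ for $\nu\in S$, and the space $\cL\subset E^S$ of linear relations among the $x_\nu$. We then construct a representation $\pmin(\rho)$ with socle layers
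\[
\palg,\qquad \bigoplus_{\nu\in S}C_\nu,\qquad \cL\otimes_E\palg ,
\]
where the $C_\nu$ are constituents of locally analytic principal series. We say that it \emph{determines} $\rho$ if every generic crystalline $\rho'$ with $\pmin(\rho')\simeq\pmin(\rho)$ is conjugate to $\rho$ over $\overline{\mathbb Q}_p$.

\begin{thm}\label{A}
(i) Let $\rho$ be non-critical. If $G$ has no factor of type $G_2$, then $\pmin(\rho)$ determines $\rho$. In general, it determines $\rho$ if and only if no $G_2$-component of $\ff$ is special. Here \emph{special} means that the centre of the nilradical lies in the long root subalgebra $\mathfrak{sl}_3\subset\fg_2$. Special non-critical $\rho$ exist.

(ii) If $G=\GSp_4$, or more generally if all simple factors have type $C_2$, then $\pmin(\rho)$ determines $\rho$, whether or not $\rho$ is critical.

(iii) If $G$ has a simple factor of type other than $A_1,A_2,A_3,A_4,C_2$, then there are infinitely many pairwise non-conjugate generic crystalline $\rho$ with the same $\pmin(\rho)$.
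\end{thm}

\begin{thm}\label{B}
Let $\Pi[\fm]$ be the locally analytic Hecke eigenspace of a Galois representation $\rho$ in the completed cohomology of a definite form of $G$. Assume Hyp.~\ref{gal} and Hyp.~\ref{sel}. In particular the local parameter $\rho_\wp$ is generic crystalline, and the locally algebraic vectors of $\Pi[\fm]$ are $\palg^{\oplus r}$. Then
\[
\pmin(\rho_\wp)^{\oplus r}\hookrightarrow\Pi[\fm],
\]
and the $G(\Qp)$-representation $\Pi[\fm]$ determines $\pmin(\rho_\wp)$.
\end{thm}

The two hypotheses put no condition on the Hodge filtration. In the setting of \cite{Han} they follow from the global assumptions made there (Rem.~\ref{compare}). So in that setting the eigenspace determines $\rho_\wp$ with no assumption of non-criticality.

One might have hoped that $\pmin(\rho)$ determines $\rho$ for all $G$ and all $\rho$, and Thm.~\ref{A} disproves this. For $\GL_n$, Breuil and Ding succeed with a larger representation, which also uses the critical coweights. Prop.~\ref{sp12} shows that the corresponding larger invariant of $\ff$ is still insufficient in type $C_6$. We do not know whether the whole of $\Pi[\fm]$ determines $\rho_\wp$ in the exceptional cases. We also do not discuss critical $\rho$ in types $A_1,\dots,A_4$, where \cite{BD} is available.

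In \S2 we define $S$ and $\cL$. In \S3 we relate them to trianguline deformations and decide when they determine $\ff$. The main point is that two non-critical Hodge parameters with the same $\cL$ differ by a linear map which rescales the root spaces, and that outside type $G_2$ this map must come from $\sT$. In \S4 we construct $\pmin(\rho)$ and prove Thm.~\ref{A}. In \S5 we prove Thm.~\ref{B}.

The shape of $\pmin(\rho)$, and the use of tangent vectors of the eigenvariety, are due to Ding. The description of the extension classes by linear algebra, after a choice of $\log p$, follows \cite{BD}. Our vectors $x_\nu$ are values of the map in \cite[Rem.~3.19]{Han}.

\section{Structure of the dual group and notations}

Throughout, $E$ is a finite extension of $\Qp$, which we enlarge freely.

\subsection{Groups and characters}

Fix a Borel subgroup $B=TN$ of $G$, with opposite $\overline B$. Let $\varrho$ be the half sum of the positive roots of $G$, and let $\widehat G\supset\widehat T$ be the dual group over $E$. Put $H=\widehat G\rtimes\mathbb G_m$, where $\mathbb G_m$ acts through the cocharacter $\varrho$ of the adjoint group. This is the $C$-group of \cite{BG}, in the form given in \cite{Zhu}. It is connected reductive, with maximal torus $\sT=\widehat T\times\mathbb G_m$. For $\GL_n$ and $\GSp_4$ one has $H\simeq\widehat G\times\mathbb G_m$, and the second factor can be ignored. Dynkin types refer to $H$.

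Write $\fh=\ft\oplus\bigoplus_{\beta\in\Phi}\fh_\beta$ for the Lie algebra of $H$, and $Y_\beta$ for the $\beta$-component of $Y\in\fh$. Choose $e_\beta\in\fh_\beta$ such that $[e_\beta,e_{-\beta}]$ is the coroot, and put $u_\beta(c)=\exp(ce_\beta)$. Let $\fb=\ft\oplus\fn$ be the standard Borel subalgebra and $\overline\fb$ its opposite. Let $\fb_w=\ft\oplus\fn_w$ be the conjugate of $\fb$ by $w\in W$.

Let $\alpha_1,\dots,\alpha_n$ be the simple roots of $H$, and $\omega_1,\dots,\omega_n$ the dual basis of $\ft\cap[\fh,\fh]$. Put
\[
\Omega=\bigsqcup_iW\omega_i\ \subset\ \mathfrak a:=\mathrm{Lie}(\widehat T)=X^*(T)\otimes E .
\]

We identify the cyclotomic character $\varepsilon$ with the character $x\mapsto x|x|$ of $\Qp^\times$. It has Hodge--Tate weight $1$. For a character $\delta:T(\Qp)\to A^\times$, let $\widehat\delta:\Qp^\times\to\sT(A)$ have $\widehat T$-component dual to $\delta$ and $\mathbb G_m$-component $\varepsilon$.

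We fix $\log p=0$. Every continuous additive character $\psi\in\Hom(T(\Qp),E)=\Hom(\Qp^\times,\mathfrak a)$ is of the form $\xi\log+\xi'\val$ with $\xi,\xi'\in\mathfrak a$. We put $\wt\psi=\xi$.

\subsection{Invariants of a Borel subalgebra}

Let $\ff\subset\fh$ be a Borel subalgebra. Call $w\in W$ \emph{non-critical} if $\fh=\ff\oplus\fn_w$. Call $\ff$ non-critical if every $w$ is.

Let $V_i$ be the irreducible representation of $\fh$, trivial on the centre, whose lowest weight is minus the fundamental weight $\varpi_i$. Let $v_i$ span the $\ff$-stable line of $V_i$. For $\nu=w\omega_i$, let $\Delta_\nu\in V_i^*$ be a coordinate along the weight line $-w\varpi_i$. Put
\[
S=S(\ff)=\{\nu=w\omega_i\in\Omega:\Delta_\nu(v_i)\ne0\}.
\]
By the usual description of the big cell, $w$ is non-critical if and only if $w\omega_i\in S$ for all $i$. By the Bruhat decomposition of the centralizer of $\nu$, every $\nu\in S$ is $w\omega_i$ for some non-critical $w$. In particular, $\ff$ is non-critical if and only if $S=\Omega$.

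Let $w$ be non-critical. There is a unique $n_w\in\exp\fn_w$ carrying the opposite of $\fb_w$ to $\ff$. Put
\[
j_w=\Ad(n_w)|_{\ft}:\ft\to\ff .
\]
Then $j_w(\ft)$ is abelian, and $j_w(\xi)$ is the unique element of $\ff\cap(\xi+\fn_w)$.

For $\nu=w\omega_i$, put $\mathfrak u_\nu=\bigoplus_{\beta(\nu)>0}\fh_\beta\subset\fn_w$. The vector $x_\nu:=j_w(\nu)$ is the unique element of $\ff\cap(\nu+\mathfrak u_\nu)$, so it depends only on $\nu$. We define
\[
\cL=\cL(\ff)=\Big\{a\in E^S:\sum_\nu a_\nu x_\nu=0\Big\}.
\]
The pair $(S,\cL)$ depends only on the $\sT$-orbit of $\ff$. It decomposes along the simple factors of $\fh$.

\begin{lem}\label{dlog}
Identify $\fh$ with $\fh^*$ by an invariant form. There are non-zero constants $c_i$, independent of $\ff$, such that for $\nu\in S\cap W\omega_i$ the vector $c_ix_\nu$ is the linear form
\[
\dlog\Delta_\nu:Y\mapsto\Delta_\nu(Yv_i)/\Delta_\nu(v_i).
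\]
\end{lem}

\begin{proof}
Write $\nu=w\omega_i$ with $w$ non-critical. The form kills $\fn_w$ and the nilradical of $\ff$, so it lies in $\fb_w\cap\ff$. Its restriction to $\ft$ is $-w\varpi_i$, which is a fixed multiple of $\nu$.
\end{proof}

\section{Crystalline $(\varphi,\Gamma)$-modules with $H$-structure}

\subsection{Preliminaries and notations}

A \emph{parameter} is a continuous homomorphism $\rho:\Gal_{\Qp}\to H(E)$ lifting $\varepsilon$. Let $\rho$ be crystalline, and identify the fibre functor $V\mapsto D_{\mathrm{cris}}(V\circ\rho)$ on $\mathrm{Rep}(H)$ with the forgetful functor. Frobenius is then an element $\varphi\in H(E)$. The Hodge filtration has the form
\[
\Fil^kV=g\bigoplus_{\langle\chi,\bh\rangle\le-k}V[\chi].
\]
Here $g\in H(E)$, the $V[\chi]$ are the weight spaces, and $\bh=(\lambda,1)\in X_*(\sT)=X^*(T)\times\mathbb Z$ is dominant.

We always assume that $\bh$ is regular, that is, that $\lambda$ is a dominant weight of $G$. The filtration is then equivalent to the Borel subalgebra $\ff=\Fil^0\fh=\Ad(g)\overline\fb$.

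We call $\rho$ \emph{generic} if, after conjugation, $\varphi$ has centralizer $\sT$ and $\beta(\varphi)\neq p$ for all $\beta\in\Phi$. For $\GSp_4$ this is the condition of \cite{Han}. For fixed $(\varphi,\bh)$, two generic parameters are conjugate if and only if their Hodge parameters $\ff$ are $\sT$-conjugate.

For $w\in W$, define a character $\delta_w=\phi_w\lambda$ of $T(\Qp)$, with $\phi_w$ unramified, by
\[
\widehat\delta_w=\unr(w^{-1}\varphi)\cdot\bh .
\]

Fix a finite set $\Xi$ generating the monoid of dominant weights of $H$, and let $V_\chi$ have highest weight $\chi$. Then $w$ is non-critical if and only if, for all $\chi\in\Xi$, the line $V_\chi[w\chi]$ is not contained in the hyperplane $\Fil^{1-\langle\chi,\bh\rangle}V_\chi$.

\begin{lem}\label{adm}
For fixed $(\varphi,\bh)$, the $\ff$ which come from a parameter form a Zariski open set. This set contains $\ff$ if, for some $w$ which is non-critical for $\ff$, the character $\delta_w$ is unitary.
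\end{lem}

\begin{proof}
By \cite{CF}, the condition is weak admissibility on a faithful representation. The $\varphi$-stable subspaces form a projective variety, on which $t_N$ is locally constant, and $t_H$ is upper semicontinuous. This gives openness. In the second situation, a $\fb_w$-stable flag exhibits the filtered module as a successive extension of admissible modules of rank one.
\end{proof}

Given $w$ and $\bh$, there are generic $\varphi$ with $\delta_w$ unitary.

\subsection{Deformations}

Let $\rho$ be generic crystalline, and let $\cR$ be the Robba ring over $E$. We have $D_{\mathrm{rig}}(\ad\rho)[1/t]=\cR[1/t]\otimes\fh$, and the root decomposition is stable under $(\varphi,\Gamma)$. Moreover $H^1(\cR[1/t])=H^1(\cR)=\Hom(\Qp^\times,E)$ by \cite{Col}. So a class $c\in H^1(\Qp,\ad\rho)$ has components
\[
\tau(c)\in\Hom(\Qp^\times,\ft),\qquad c_\beta\in H^1(\cR[1/t]\otimes\fh_\beta).
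\]
We call $c$ \emph{$w$-trianguline of parameter $\psi$} if $\tau(c)=w\psi$, and $c_\beta=0$ whenever $\fh_\beta\not\subset\fn_w$.

The image of $c$ in $H^1(\Qp,B_{\mathrm{dR}}^+\otimes\ad\rho)$ is $\exp^*(c)\cup\log\varepsilon$ for a unique $\exp^*(c)\in\Fil^0\fh=\ff$ \cite[Ch.~II, \S1.2]{Kato}. The kernel of $\exp^*$ consists of the de Rham classes. As a map to $\fh$, it factors through $H^1(\cR[1/t]\otimes\fh)$ and respects the root decomposition, because $W_{\mathrm{dR}}$ is a functor on $(\varphi,\Gamma)$-modules over $\cR[1/t]$ \cite[\S3.3]{BHS3}. On $\Hom(\Qp^\times,\ft)$ it is $\wt$. Hence
\begin{equation}\label{expstar}
c\text{ is $w$-trianguline of parameter }\psi\ \Longrightarrow\ \exp^*(c)\in\ff\cap\big(w(\wt\psi)+\fn_w\big).
\end{equation}

Let $X$ be a reduced affinoid. Let $\rho_X:\Gal_{\Qp}\to H(\cO(X))$ and $\eta:\Qp^\times\to\sT(\cO(X))$ be continuous. Write $D_A(V)$ for the $(\varphi,\Gamma)$-module of $V\circ\rho_X$ over an $\cO(X)$-algebra $A$. By the \emph{Pl\"ucker relations} we mean the equations of the flag variety in $\prod_{\chi\in\Xi}\mathbb P(V_\chi)$.

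We call $(\rho_X,\eta)$ a \emph{refined family} if the following holds at a Zariski dense set of points $z$. For each $\chi\in\Xi$, the space $\Hom(\cR(\chi\eta_z),D_z(V_\chi))$ is a line, spanned by a map with saturated image, and these images satisfy the Pl\"ucker relations.

The next proposition adapts arguments known for $\GL_n$; see \cite{Berg} and \cite[\S3.7]{BHS3}.

\begin{prop}\label{family}
Let $(\rho_X,\eta)$ be a refined family. Let $y\in X(E)$ satisfy $\rho_y=\rho$ and $\eta_y=\unr(w^{-1}\varphi)\cdot\boldsymbol k$, with $\boldsymbol k\in X_*(\sT)$.

(i) If $w$ is non-critical, then $\langle\chi,\boldsymbol k\rangle\ge\langle\chi,\bh\rangle$ for all $\chi\in\Xi$.

(ii) Suppose that a tangent vector at $y$ gives the class $c$ and the character $\eta_y(1+\epsilon\psi)$. Then $c$ is $w$-trianguline of parameter $\psi$.

(iii) If $\boldsymbol k=\bh$, and $\wt\psi=2\varrho$ for some tangent vector at $y$, then $w$ is non-critical.
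\end{prop}

\begin{proof}
We apply \cite[Thm.~6.3.9]{KPX} successively to the duals of the $D_X(V_\chi)$. It gives a proper birational map $f:X'\to X$ with $X'$ reduced, line bundles $\mathcal N_\chi$, and maps
\[
\cR_{X'}(\chi\eta)\otimes\mathcal N_\chi\to D_{X'}(V_\chi)
\]
whose duals have cokernels locally killed by a power of $t$. After inverting $t$, the images are therefore direct summands of rank one. They satisfy the Pl\"ucker relations, by density and reducedness.

At a point above $y$, these maps are given by non-zero vectors in $\Fil^{-\langle\chi,\boldsymbol k\rangle}V_\chi$, of $\varphi$-eigenvalue $\chi(w^{-1}\varphi)$. The vectors define a Borel subalgebra normalized by $\varphi$, hence some $\fb_{w'}$. Comparing eigenvalues gives $w'^{-1}\varphi=w^{-1}\varphi$, so $w'=w$. Thus $V_\chi[w\chi]\subset\Fil^{-\langle\chi,\boldsymbol k\rangle}V_\chi$, which proves (i).

For (ii), consider local Artinian $\cO_{X,y}$-algebras $A$ with residue field $E$. A \emph{flag over $A$} is a family of $(\varphi,\Gamma)$-stable rank one summands of the $D_A(V_\chi)[1/t]$ which satisfies the Pl\"ucker relations and lifts the family given by $\fb_w$.

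There is at most one flag over $A$. Indeed, two flags which agree modulo an ideal $I$ with $\fm_AI=0$ differ by an element of
\[
H^0(\cR[1/t]\otimes\fh/\fb_w)\otimes I=(\fh/\fb_w)^{\varphi=1}\otimes I=0 .
\]

If $A\subsetneq A'$ and there is a flag over $A'$, then there is one over $A$. To see this, trivialize the $H$-torsor over $\cR_A[1/t]$, which is possible since $H$ is smooth. The flag becomes a point of an affine chart, with coordinates in $\cR[1/t]\otimes\fm_{A'}$. By uniqueness, its two pullbacks to $A'\otimes_AA'$ agree. So it is defined over the equalizer of $A'\rightrightarrows A'\otimes_AA'$. This equalizer is smaller than $A'$, because a finite epimorphism of rings is surjective. We conclude by induction on the length.

By the theorem on formal functions, $\widehat\cO_{X,y}$ embeds in $\prod_{f(y')=y}\widehat\cO_{X',y'}$. By Chevalley's lemma, there are finitely many Artinian quotients $A_k$ of rings $\cO_{X',y'}$ such that the kernel of $\widehat\cO_{X,y}\to\prod A_k$ lies in $\fm_y^2$. After enlarging $E$, they have residue field $E$. Their flags give a flag over their fibre product over $E$, hence a flag over the image $A$ of $\widehat\cO_{X,y}$.

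Through the logarithm, deformations over $A$ of a rank one module are classified by $H^1(\cR[1/t])\otimes\fm_A$. So the $\chi$-line of this flag is $\cR_A(\chi\eta)[1/t]$, since this holds over every $A_k$. Every tangent vector at $y$ factors through $A$. Hence $c$ comes from $H^1(\cR[1/t]\otimes\fb_w)$, and $(w\chi)\circ\tau(c)=\chi\circ\psi$ for all $\chi\in\Xi$. This is (ii).

For (iii), put $Y=\exp^*(c)$ and fix $\chi\in\Xi$. By density, the weight of $\chi\eta$ is a root of the Sen polynomial of $V_\chi\circ\rho_X$. At $y$ it is the simple root $\langle\chi,\bh\rangle$. The Sen operator of the deformation $c$ is that of $\rho$ plus $\epsilon\,\mathrm{gr}(Y)$. So $Y$ acts on the line $V_\chi/\Fil^{1-\langle\chi,\bh\rangle}$ by $\langle\chi,2\varrho\rangle$. By \eqref{expstar}, this number is a simple eigenvalue of $Y$ on $V_\chi$, with eigenline $V_\chi[w\chi]$. That line is therefore not contained in the hyperplane.
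\end{proof}

\subsection{Recovering the Hodge parameter}

In this subsection we work over $\overline E$. We may and do assume that $\fh$ is simple. We begin with the source of the counterexamples.

\begin{lem}\label{twist}
Let $\Lambda$ be a subgroup of the root lattice. Let $J$ be a set of pairwise orthogonal simple roots such that the $2|J|$ classes $\pm\alpha+\Lambda$, $\alpha\in J$, are distinct. Let $m=\exp Y$, where $Y\in\fn$ is supported on roots in $\Lambda$. For $c\in(\overline E^\times)^J$ put
\[
\ff_c=\Ad\Big(m\prod_{\alpha\in J}u_\alpha(c_\alpha)\Big)\overline\fb .
\]
Let $\theta_c\in\GL(\fh)$ act by $c_\alpha^{\pm1}$ on $\fh_\beta$ when $\beta\in\pm\alpha+\Lambda$, and trivially on $\ft$ and on the other root spaces. Then $\ff_c=\theta_c\ff_1$, and $(S,\cL)(\ff_c)$ is independent of $c$.
\end{lem}

\begin{proof}
The map $\theta_c$ commutes with $\Ad(m)$, so for the first claim we may take $m=1$. Then $\ff_c$ is the sum of a Borel subalgebra of $\mathfrak l=\ft\oplus\bigoplus_{\alpha\in J}(\fh_\alpha\oplus\fh_{-\alpha})$ and of the remaining negative root spaces. The map $\theta_c$ preserves the latter. It acts on $\mathfrak l$ as an element $t\in\sT$ with $\alpha(t)=c_\alpha$. Hence $\ff_c=\theta_c\ff_1$.

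Since $\theta_c$ fixes $\ft$ and preserves every $\fn_w$, the two subalgebras have the same non-critical $w$, and $x_\nu(\ff_c)=\theta_cx_\nu(\ff_1)$.
\end{proof}

\subsubsection{The non-critical case}

In type $G_2$, write $\fh=\mathfrak{sl}_3\oplus V\oplus V^*$, where $\mathfrak{sl}_3\supset\ft$ is the long root subalgebra and the short simple root is a weight of $V$. Let $\theta_\kappa$ act on the three summands by $1,\kappa,\kappa^{-1}$. Call $\ff$ \emph{special} if the centre $\mathfrak c$ of its nilradical lies in $\mathfrak{sl}_3$. Note that $\mathfrak c$ is the last non-zero step of the Hodge filtration of $\fh$.

\begin{thm}\label{nc}
Let $\ff$ be non-critical.

(i) The $x_\nu$ span $\ff$. Thus $\dim\cL=|\Omega|-\frac12|\Phi|-n$.

(ii) Suppose that $\fh$ is not of type $G_2$, or that $\ff$ is not special. Then every $\ff'$ with the same $(S,\cL)$ is $\sT$-conjugate to $\ff$.

(iii) In type $G_2$, special non-critical $\ff$ exist. For such an $\ff$, the $\ff'$ with the same $(S,\cL)$ are the $\sT$-conjugates of the $\theta_\kappa\ff$. Their $\sT$-orbits are in bijection with $\kappa\in\overline E^\times/\mu_3$.
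\end{thm}

\begin{proof}
\emph{Step 1: adjacent chambers.} Let $\beta$ be a simple root of $\fb_w$. The image of $\ff\cap(\fb_w+\fh_{-\beta})$ in the Levi subalgebra $\ft\oplus\fh_\beta\oplus\fh_{-\beta}$ equals both $\Ad(u_\beta(a))(\ft+\fh_{-\beta})$ and $\Ad(u_{-\beta}(a'))(\ft+\fh_\beta)$. Here $a$ and $a'$ are the corresponding coordinates of $n_w$ and $n_{s_\beta w}$. In $\mathrm{SL}_2$ this says that $aa'=1$. Hence $a\ne0$, and
\begin{equation}\label{rank1}
j_w(\xi)_\beta=-a\,\beta(\xi)e_\beta,\qquad j_{s_\beta w}(\xi)_{-\beta}=a^{-1}\beta(\xi)e_{-\beta}.
\end{equation}

\emph{Step 2: galleries} (compare \cite{Che11}). Let $w_0,\dots,w_l$ be a minimal gallery between opposite chambers, so that $l=\frac12|\Phi|$. Let $\beta_k$ be the root of $\fn_{w_k}$ which is not a root of $\fn_{w_{k-1}}$. The $\beta_k$-component vanishes on $j_{w_i}(\ft)$ for $i<k$. By \eqref{rank1}, it does not vanish on $j_{w_k}(\ft)$. So the spaces $\sum_{i\le k}j_{w_i}(\ft)$ increase strictly. As $\dim\ff=\dim\ft+l$, we get
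\begin{equation}\label{gallery}
\sum_{i\le l}j_{w_i}(\ft)=\ff,\qquad\sum_{i<l}j_{w_i}(\ft)=\{Y\in\ff:Y_{\beta_l}=0\}.
\end{equation}
This proves (i).

Now let $\ff'$ have the same $(S,\cL)$. Then $\ff'$ is non-critical, and there is a linear isomorphism $\theta:\ff\to\ff'$ with $\theta j_w=j'_w$ for all $w$. It preserves $\ft$-components. Every root is $\beta_l$ for some gallery. So \eqref{gallery} gives unique non-zero scalars $d_\beta$ such that
\[
\theta(Y)_\beta=d_\beta Y_\beta\qquad(Y\in\ff,\ \beta\in\Phi).
\]
We extend $\theta$ to $\fh$ by this formula, and by the identity on $\ft$. By \eqref{rank1}, $d_\beta d_{-\beta}=1$.

\emph{Step 3: the bracket.} Let $\beta,\gamma$ be simple roots of $\fb_w$ with $\beta+\gamma\in\Phi$. Let $\nu,\nu'$ be the fundamental coweights of $\fb_w$ with $\gamma(\nu)=\beta(\nu')=1$. Put $Y=x_\nu$ and $Y'=x_{\nu'}$. Then $Y_\beta=Y'_\gamma=0$, while $Y_\gamma$ and $Y'_\beta$ are non-zero by \eqref{rank1}. The $(\beta+\gamma)$-component of the equation $[Y,Y']=0$ reads
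\[
Y'_{\beta+\gamma}-Y_{\beta+\gamma}=[Y'_\beta,Y_\gamma]\neq0 .
\]
The same equation holds for $\theta Y$ and $\theta Y'$. Hence $d_{\beta+\gamma}=d_\beta d_\gamma$.

\emph{Step 4: types other than $G_2$.} Let $t_w$ be the element of the adjoint torus with $\gamma(t_w)=d_\gamma$ for all simple roots $\gamma$ of $\fb_w$. Let $\beta$ be one of these roots. The simple roots of $\fb_{s_\beta w}$ are $-\beta$ and the $s_\beta\gamma=\gamma+k\beta$ for $\gamma\ne\beta$, where $k\in\{0,1,2\}$.

We claim that $d_{\gamma+k\beta}=d_\gamma d_\beta^k$. For $k=1$ this is Step 3. For $k=2$, Step 3 applied to both chambers gives
\[
d_\beta d_\gamma=d_{\beta+\gamma}=d_{-\beta}d_{\gamma+2\beta},
\]
which proves the claim. Thus $t_{s_\beta w}=t_w$, so $t=t_w$ is independent of $w$. Every root is simple for some chamber. Therefore $\theta=\Ad(t)$ and $\ff'=\Ad(t)\ff$.

\emph{Step 5: type $G_2$.} Let $\chi_1,\chi_2,\chi_3$ be the weights of $V$. Each pair $\{\chi_j,\chi_i-\chi_j\}$ is a base, so Step 3 gives $d_{\chi_i-\chi_j}=d_{\chi_i}/d_{\chi_j}$. After conjugating $\ff'$ by $\sT$, we therefore have $\theta=\theta_\kappa$, where $\kappa^3=d_{\chi_1}d_{\chi_2}d_{\chi_3}$. The map $\theta_\kappa$ lies in $\Ad(\sT)$ if and only if $\kappa^3=1$. By the uniqueness of the $d_\beta$, this is also the condition for $\ff'$ to be $\sT$-conjugate to $\ff$.

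Suppose that $\kappa^3\ne1$. Use the notation of Step 3, with $\beta$ short. The $(2\beta+\gamma)$-component of $[Y,Y']=0$ reads
\[
Y'_{2\beta+\gamma}-2Y_{2\beta+\gamma}=[Y'_\beta,Y_{\beta+\gamma}] .
\]
It also holds for $\theta Y$ and $\theta Y'$, and $d_\beta d_{\beta+\gamma}/d_{2\beta+\gamma}=\kappa^{\pm3}\neq1$. So $Y_{\beta+\gamma}=0$. The base $\{-\beta,3\beta+\gamma\}$ has the same $\nu$, and it gives $Y_{2\beta+\gamma}=0$. Hence $x_\nu\in\mathfrak{sl}_3\cap(\nu+\mathfrak u_\nu)$, and $-2$ is an eigenvalue of $\ad x_\nu$ on $\mathfrak{sl}_3$. The $(-2)$-eigenspace of $\ad x_\nu$ on $\fh$ is the line $\Ad(n_w)\fh_{-3\beta-2\gamma}=\mathfrak c$. So $\ff$ is special. This completes (ii).

Conversely, let $\ff$ be special, and let $\{\beta,\gamma\}$ be the standard base. Write $n_1=m\,u_\beta(a)$ with $m\in\exp\mathfrak u_\nu$. Here $a\neq0$ by Step 1, and $m$ is the unique element of $\exp\mathfrak u_\nu$ carrying $\fh_{-3\beta-2\gamma}$ to $\mathfrak c$. So $m$ commutes with the centre $\mu_3$ of $\mathrm{SL}_3$, and $m\in\mathrm{SL}_3$. Apply Lem.~\ref{twist} with $\Lambda$ spanned by the long roots and $J=\{\beta\}$. It shows that each $\theta_\kappa\ff$ is a Borel subalgebra with the same $(S,\cL)$.

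It remains to prove existence. Take $\ff=\Ad(m\,u_\beta(1))\overline\fb$, with $m$ a general upper unipotent element of $\mathrm{SL}_3$. Then $\mathfrak c$ is spanned by a general nilpotent matrix of rank one in $\mathfrak{sl}_3$, whose six off-diagonal entries are non-zero. In the representation $V\oplus E\oplus V^*$, the $\ff$-stable line is spanned by $m(v+v')$, where $v$ and $v'$ are lowest weight vectors of $V$ and $V^*$. Its six extremal coordinates are non-zero too. So $\ff$ is special and $S=\Omega$.
\end{proof}

\subsubsection{The critical case}

\begin{thm}\label{c2}
If $\fh=\mathfrak{sp}_4$, then $(S,\cL)$ determines the $\sT$-orbit of every $\ff$.
\end{thm}

\begin{proof}
The set $S$ singles out the non-critical $w$, and we use the chart attached to one of them. In a basis $e_1,\dots,e_4$ of weight vectors, with symplectic form $e_1^*\wedge e_4^*+e_2^*\wedge e_3^*$, the flag of $\ff$ is
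\[
\langle v+sv'\rangle\subset\langle v,v'\rangle,\qquad v=e_1+Ce_3+Ae_4,\quad v'=e_2+Be_3+Ce_4 .
\]
The torus acts on $s,B,C,A$ by pairwise independent characters $\beta,\gamma,\beta+\gamma,2\beta+\gamma$. Two of the eight extremal coordinates equal $1$. Up to sign, the others are
\[
s,\quad B,\quad A,\quad C+sB,\quad A+sC,\quad C^2-AB .
\]
By Lem.~\ref{dlog}, $\cL$ determines the linear relations among the logarithmic differentials of those which do not vanish. If none vanishes, we apply Thm.~\ref{nc}.

Suppose that at least two vanish. Using the torus, we reduce to the following list.
\[
\begin{array}{c|l}
(s,B)&(A,C)\\\hline
(1,1)&(0,0),\ (0,-1),\ (1,-1)\\
(0,1)&(0,0),\ (1,0),\ (0,1),\ (1,1)\\
(1,0)&(0,0),\ (1,0),\ (0,1),\ (1,-1)\\
(0,0)&(0,0),\ (1,0),\ (0,1),\ (1,1)
\end{array}
\]
These points have different vanishing patterns, so $S$ alone determines the orbit.

Suppose that exactly one vanishes. By choosing the chart, we may assume that it is $s$ or $B$. If $s=0$, the orbit is determined by $r=C^2/AB\ne0,1$, and at our point
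\[
(r-1)\dlog(C^2-AB)=2r\dlog(C+sB)-2\dlog(A+sC)+\dlog A-\dlog B .
\]
If $B=0$, the orbit is determined by $r=A/sC\neq0,-1$, and at our point
\[
\dlog(C^2-AB)=(r+2)\big[(r+1)\dlog(A+sC)-r\dlog A-\dlog s\big]-r\dlog(C+sB).
\]
In each case the four forms on the right are a basis of the cotangent space. So $\cL$ determines the coordinates of $\dlog(C^2-AB)$ in this basis, and these determine $r$.
\end{proof}

\begin{prop}\label{fail}
Suppose that $\fh$ is not of type $A_1,A_2,A_3,A_4$ or $C_2$. Then infinitely many $\sT$-orbits share the same $(S,\cL)$.
\end{prop}

\begin{proof}
The Dynkin diagram contains one of the following, numbered as in Bourbaki.
\[
\begin{array}{c|l|l|l}
&\Psi&J&\text{element of }\mathbb Z\Psi\cap\mathbb ZJ\\\hline
A_5&\alpha_2,\ \alpha_4,\ \alpha_1+\dots+\alpha_5&\alpha_1,\alpha_3,\alpha_5&\alpha_1+\alpha_3+\alpha_5\\
B_3&\alpha_1+\alpha_2,\ \alpha_2+2\alpha_3&\alpha_1,\alpha_3&\alpha_1-2\alpha_3\\
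C_3&\alpha_2,\ 2\alpha_1+2\alpha_2+\alpha_3&\alpha_1,\alpha_3&2\alpha_1+\alpha_3\\
D_4&\alpha_2,\ \alpha_1+\dots+\alpha_4&\alpha_1,\alpha_3,\alpha_4&\alpha_1+\alpha_3+\alpha_4\\
G_2&\alpha_2,\ 3\alpha_1+\alpha_2&\alpha_1&3\alpha_1
\end{array}
\]
Lem.~\ref{twist} applies with $\Lambda=\mathbb Z\Psi$ and $m=\exp\sum_{\beta\in\Psi}e_\beta$.

Suppose that $t\in\sT$ carries $\ff_c$ to $\ff_{c'}$. Then it conjugates $m\prod u_\alpha(c_\alpha)$ to $m\prod u_\alpha(c'_\alpha)$. The element $m$ lies in the unipotent radical of the standard parabolic attached to $J$. So $t$ fixes $m$, and $c'_\alpha=\alpha(t)c_\alpha$. In particular $\Lambda$ is trivial on $t$. If $\sum k_\alpha\alpha$ is the element in the last column, then $\prod c_\alpha^{k_\alpha}$ is therefore an invariant of the orbit.
\end{proof}

The construction of \cite{BD} for $\GL_n$ also uses the $\nu\notin S$. This suggests keeping the differentials of all the $\Delta_\nu$, those with $\nu\notin S$ being defined up to a scalar. In general this is still not enough.

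\begin{prop}\label{sp12}
Let $\fh=\mathfrak{sp}_{12}$. There are Borel subalgebras $\ff_c$, $c\in\overline E^\times$, with vectors $v_k(c)\in V_k$ as in \S2.2, which have the following properties.

(i) If $\ff_c$ and $\ff_{c'}$ are $\sT$-conjugate, then $c'=\pm c$.

(ii) For each $c$ there are $\theta\in\GL(\fh)$ and non-zero scalars $\kappa_\nu$ such that, for all $k$, all $\nu\in W\omega_k$ and all $Y\in\fh$,
\[
\Delta_\nu(v_k(c))=\kappa_\nu\Delta_\nu(v_k(1)),\qquad\Delta_\nu(\theta(Y)v_k(c))=\kappa_\nu\Delta_\nu(Yv_k(1)).
\]
\end{prop}

\begin{proof}
Let $e_{\pm1},\dots,e_{\pm6}$ be a symplectic basis. The $\Delta_\nu$ are the coefficients, in the exterior powers, of the monomials which contain no pair $e_a,e_{-a}$.

Let $a\mapsto a^*$ be the permutation $(23)(45)$ of $\{1,\dots,6\}$. Put $P_a=\langle e_a,e_{-a^*}\rangle$, which is dual to $P_{a^*}$. The vectors $\ell_a=e_a+e_{-a^*}$ span a Lagrangian. Put $\sigma_3=1$ and $\sigma_1=\sigma_5=0$, and define $\ff_c$ by
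\[
v_k(c)=\begin{cases}\ell_1\wedge\dots\wedge\ell_k,&k\text{ even},\\
\ell_1\wedge\dots\wedge\ell_{k-1}\wedge(\ell_k+c^{\sigma_k}\ell_{k+1}),&k\text{ odd}.\end{cases}
\]
A diagonal symplectic matrix carrying $\ff_c$ to $\ff_{c'}$ multiplies $\ell_a$ by a scalar $t_a$. These scalars satisfy $t_at_{a^*}=1$, $t_1=t_2$ and $t_5=t_6$. So $t_3,t_4\in\{\pm1\}$, which gives (i).

Let $\theta$ multiply the block $\Hom(P_a,P_b)$ by $c^{n_{ab}}$, where
\[
(n_{ab})=\begin{pmatrix}
0&0&0&1&-1&-1\\
0&0&0&1&-1&-1\\
0&2&0&1&1&1\\
-1&1&-1&0&0&0\\
1&1&1&0&0&0\\
-1&1&-1&0&0&0
\end{pmatrix}.
\]
We have $n_{aa}=0$. We also have $n_{ab}=n_{b^*a^*}$, so $\theta$ preserves $\fh$.

Grade the exterior algebra of $\bigoplus P_a$ by $\mathbb Z^6$. It suffices to check the following in each degree which contains an extremal monomial: when we pass from $(v_k(1),Y)$ to $(v_k(c),\theta Y)$, all contributions are multiplied by the same power of $c$.

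For $k$ even this is clear, since $v_k$ is homogeneous. For $k$ odd, $v_k$ has two homogeneous terms. They contribute to a common degree through the blocks $(k,b)$ and $(k+1,b)$, or through the blocks $(a,k+1)$ and $(a,k)$ with $a<k$. (For $b\in\{k,k+1\}$, the other diagonal blocks contribute as well.) The conditions are therefore
\[
n_{kb}=n_{k+1,b}+\sigma_k\quad(\text{all }b),\qquad n_{a,k+1}=n_{ak}+\sigma_k\quad(a<k).
\]
They all hold, except the first when $k=5$ and $b\in\{1,3\}$. In those two degrees, every monomial is divisible by $e_1\wedge e_{-1}$, respectively by $e_3\wedge e_{-2}$ times one of $e_2,e_{-3}$. So none of them is extremal.
\end{proof}

\section{Locally analytic crystalline representations of $G(\Qp)$}

From now on we write $G,B,T,N$ also for the groups of $\Qp$-points, and $\fg=\mathrm{Lie}(G)\otimes E$. Extensions are taken among admissible locally analytic representations.

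\subsection{Principal series}

Let $U$ be a finite dimensional locally analytic representation of $T$. Write $\Ind U$ for its unnormalized locally analytic induction from $\overline B$. Following \cite{Em2}, let $I(U)$ be the closed subrepresentation generated by the space $C_c^\infty(N,U)$ of functions supported on the big cell.

The polynomial functions $N\to U$ form a $\fg$-module $\Pol(U)$, whose $\mathrm{Lie}(N)$-invariants are the constants. The inclusion $C_c^\infty(N)\otimes\Pol(U)\subset\Ind U$ is $\fg$-equivariant. If $U$ is a character, then $\Pol(U)$ is a dual Verma module.

Fix generic $(\varphi,\bh)$. The characters $\phi_w|\varrho|=w^{-1}(\phi_1|\varrho|)$ are distinct. The smooth induction $(\Ind\phi_w)^\infty$ is irreducible and independent of $w$ \cite{Cas}. Put
\[
\palg=L(\lambda)\otimes(\Ind\phi_1)^\infty .
\]
It determines $\bh$ and the $W$-orbit of $\varphi$. We recall the following from the main theorem of \cite{OS} and from \cite[\S2]{Br}, where $u\cdot\lambda$ denotes the dot action.

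\begin{prop}\label{OS}
(i) The representation $\Ind\delta_w$ has finite length. Its irreducible constituents are the $I(\phi_w\,(u\cdot\lambda))$ for $u\in W$. The constituent $I(\delta_w)=\palg$ occurs once.

(ii) The BGG differential operators give an exact sequence
\[
0\to\palg\to\Ind\delta_w\to\bigoplus_i\Ind(\phi_w\,(s_i\cdot\lambda)).
\]

(iii) The representation $C_\nu:=I(\phi_w\,(s_i\cdot\lambda))$ depends only on $\nu=w\omega_i$. The $C_\nu$ are pairwise non-isomorphic.
\end{prop}

Here $I(\phi_w\,(u\cdot\lambda))$ is the Orlik--Strauch representation $\mathcal F_{\overline B}^G(\overline L(-u\cdot\lambda),\phi_w)$, because the latter is irreducible and contains $C_c^\infty(N)$.

Let $\mathfrak I$ be the annihilator of $L(\lambda)$ in the enveloping algebra of $\fg$. For $u\ne1$, the constituent above has highest weight vectors of weight $u\cdot\lambda$, so it is not killed by $\mathfrak I$.

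\begin{lem}\label{uniserial}
Let $\nu=w\omega_i$ and $U=\delta_w(1+\epsilon\psi)$, with $\wt\psi=\omega_i$. Then $I(U)$ is uniserial, with constituents $\palg,C_\nu,\palg$. Its subrepresentation of length two is $\epsilon P$, where $P\subset\Ind\delta_w$ does not depend on $\psi$.
\end{lem}

\begin{proof}
Let $X_j,Y_j$ be Chevalley generators of $\fg$, and put $k_j=\langle\alpha_j,\bh\rangle$. Let $v\in\Pol(U)$ be the constant function $1$. The vector $Y_j^{k_j}v$ vanishes modulo $\epsilon$. It is killed by $X_{j'}$ for $j'\ne j$, and
\[
X_jY_j^{k_j}v=k_j\,\alpha_j(\omega_i)\,\epsilon\,Y_j^{k_j-1}v .
\]
So $Y_j^{k_j}v=0$ for $j\ne i$, and $Y_i^{k_i}v=\epsilon y$, where $y$ spans the line of weight $s_i\cdot\lambda$ in $\Pol(\delta_w)$.

Let $P$ be the closed subrepresentation generated by $\palg$ and $C_c^\infty(N)\otimes y$. The map of Prop.~\ref{OS}(ii) sends $y$ to a non-zero constant in the $i$-th summand. Hence $P/\palg\simeq C_\nu$.

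Clearly $\epsilon P\subset I(U)$, and the reduction of $I(U)$ modulo $\epsilon$ is $\palg$. The quotient $I(U)/\epsilon P$ is generated by highest weight vectors of weight $\lambda$ which are killed by all $Y_j^{k_j}$. So it is killed by the $\Ad(G)$-stable ideal $\mathfrak I$. No constituent of $(\Ind\delta_w)/P$ is killed by $\mathfrak I$. Therefore $I(U)\cap\epsilon\Ind\delta_w=\epsilon P$, and $I(U)/\epsilon P=\palg$.

The submodule $\mathfrak Iy$ of $\Pol(\delta_w)$ is non-zero, so it contains the socle $L(\lambda)$. Thus $\mathfrak IP\cap\palg\neq0$, and $P$ is not split.

Finally, a map $I(U)\to C_\nu$ sends the generators to vectors of weight $\lambda$ killed by $\mathrm{Lie}(N)$. A vector of $C_\nu$ killed by $\mathrm{Lie}(N)$ is locally constant on the dense big cell, so it has weight $s_i\cdot\lambda$. The map is therefore zero, and $I(U)/\epsilon\palg$ is not split.
\end{proof}

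Put $Q_\nu=I(\delta_w(1+\epsilon\,\omega_i\log))$. As an $E[\epsilon][G]$-module, it depends only on $\nu$. Indeed, $\omega_i\log$ extends to the standard maximal Levi subgroup $M$ attached to $i$, and the locally algebraic induction $\sigma$ of $\delta_w$ to $M$ depends only on $\nu$. The parabolic induction of $\sigma\otimes(1+\epsilon\,\omega_i\log)$ contains $Q_\nu$, and has $\palg$ as a constituent exactly twice. By Lem.~\ref{uniserial}, $Q_\nu$ is its smallest subrepresentation containing both copies.

Let $P_\nu\subset Q_\nu$ be the subrepresentation of length two. We identify the socle and the cosocle of $Q_\nu$ with $\palg$ in such a way that $Q_\nu\to\palg\to Q_\nu$ is $\epsilon$. This gives a class
\[
q_\nu\in\Ext^1(\palg,P_\nu).
\]
For $\xi\in\mathfrak a$, let $\zeta(\xi)\in\Ext^1(\palg,\palg)$ be the class of the locally algebraic representation $L(\lambda)\otimes(\Ind\phi_1(1+\epsilon\,\xi\val))^\infty$. We use the same symbols for push-forwards of these classes.

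\begin{lem}\label{smooth}
If $\psi=\omega_i\log+(w^{-1}\xi)\val$, then $I(\delta_w(1+\epsilon\psi))$ has class $q_\nu+\zeta(\xi)$ in $\Ext^1(\palg,P_\nu)$.
\end{lem}

\begin{proof}
The push-forward to $\Ext^1(\palg,\Ind\delta_w)$ is injective by Prop.~\ref{OS}(i). There, the class is that of the preimage of $\palg$ in $\Ind\delta_w(1+\epsilon\psi)$, which is linear in $\psi$.

It remains to see that the smooth inductions of $\phi_1(1+\epsilon\,\xi\val)$ and $\phi_w(1+\epsilon(w^{-1}\xi)\val)$ are isomorphic over $E[\epsilon]$. The $\phi_w$ are distinct, so the Jacquet module of the first is a direct sum of characters over $E[\epsilon]$. One of these is the second inducing character. Frobenius reciprocity gives a map which is non-zero modulo $\epsilon$, hence an isomorphism.
\end{proof}

\subsection{Hodge parameters in $G(\Qp)$-representations}

Let $\rho$ be a generic crystalline parameter, with invariants $(S,\cL)$. Let $\pi_1(S)$ be the sum of the $P_\nu$, $\nu\in S$, amalgamated along $\palg$. It is multiplicity free with socle $\palg$, so its endomorphisms are scalars.

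For $a\in E^S$, put $q(a)=\sum a_\nu q_\nu\in\Ext^1(\palg,\pi_1(S))$. If $a\neq0$, then $q(a)$ has non-zero image in $\bigoplus_\nu\Ext^1(\palg,C_\nu)$, by Lem.~\ref{uniserial}. We define $\pmin(\rho)$ as the tautological extension attached to $q(\cL)$:
\[
0\to\pi_1(S)\to\pmin(\rho)\to\cL\otimes\palg\to0 .
\]

\begin{prop}\label{dictionary}
The isomorphism class of $\pmin(\rho)$ determines, and is determined by, $\bh$ and the $W$-orbit of $(\varphi,S,\cL)$.
\end{prop}

\begin{proof}
The construction uses only these data. Conversely, the socle layers are $\palg$, $\bigoplus_{\nu\in S}C_\nu$ and $\cL\otimes\palg$. The first gives $\bh$ and the orbit of $\varphi$. Once $\varphi$ is fixed, the second gives $S$. The subrepresentation formed by the first two layers is identified with $\pi_1(S)$, uniquely up to a scalar. Then $q(\cL)$ is the kernel of
\[
\Ext^1(\palg,\pi_1(S))\to\Ext^1(\palg,\pmin(\rho)).\qedhere
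\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{A}]
By Prop.~\ref{dictionary}, the positive statements follow from Thm.~\ref{nc}(ii) and Thm.~\ref{c2}, applied to each simple factor.

Suppose that $\rho$ is non-critical with a special component. By Lem.~\ref{adm}, all but finitely many members of the family in Thm.~\ref{nc}(iii) come from parameters. So $\pmin(\rho)$ does not determine $\rho$.

For the existence statements, take the families of Thm.~\ref{nc}(iii) and Prop.~\ref{fail}. The element $w=1$ is non-critical for all their members. Choose a generic $\varphi$ with $\delta_1$ unitary, and apply Lem.~\ref{adm}.
\end{proof}

\begin{rem}
For $\GSp_4$ and $\rho$ as in \cite{Han}, we recover Han's representation. Indeed, both $\tau$ and $\exp^*$ kill his space $\Ext_0^G(D,D)$. So his space $\ker t_D$ lies in $q(\cL)$, by \eqref{expstar} and Lem.~\ref{smooth}. Both have dimension $2$.
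\end{rem}

\section{Global theory: local-global compatibility}

\subsection{The setting}

Let $\mathbf G$ be a connected reductive group over $\mathbb Q$, with $\mathbf G(\mathbb R)$ compact and $\mathbf G_{\Qp}\simeq G$. Let $U^p$ be a sufficiently small tame level. Let $\Pi$ be the space of locally analytic vectors in the Banach space of continuous functions $\mathbf G(\mathbb Q)\backslash\mathbf G(\mathbb A_f)/U^p\to E$.

Let $F/\mathbb Q$ be a finite Galois extension in which $p$ splits completely, and over which $\mathbf G$ is an inner form of a split group. Fix a place $\wp\mid p$. Let $\mathbb T$ be the spherical Hecke algebra over $E$ at almost all primes which split completely in $F$. By the Satake isomorphism, it is generated by elements $T_{v,f}$. Here $v$ is a place of $F$ above such a prime, and $f$ is a conjugation invariant regular function on $H$.

The locally algebraic vectors $\Pi^{\mathrm{lalg}}$ are classical automorphic forms \cite[\S3.2]{Em0}. They form a semisimple $\mathbb T[G]$-module.

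Let $J$ be Emerton's Jacquet functor, twisted by the inverse modulus character. By \cite[Thm.~3.5.6]{Em1},
\[
\Hom_T(U,J(V))=\Hom_B(C_c^\infty(N,U),V).
\]
With this normalization, $J(\palg)=\bigoplus_w\delta_w$.

The dual of $J(\Pi)$ defines a coherent sheaf $\mathcal M$ on the eigenvariety $\mathcal E$. The points of $\mathcal E$ are the systems of eigenvalues $(\delta,\fm)$ of $T\times\mathbb T$ on $J(\Pi)$. The weight of a point is $\delta|_{T(\mathbb Z_p)}$.

We use the following standard description (\cite[Prop.~4.2.36]{Em1}, \cite[\S\S3.3, 5.2]{BHS1}). Every $E$-point has a basis of affinoid neighbourhoods $X$, each finite over a polydisc $\mathcal W$ in weight space, such that $\mathcal M(X)$ is finite projective over $\cO(\mathcal W)$. Moreover $\cO(X)$ is the $\cO(\mathcal W)$-algebra of endomorphisms of $\mathcal M(X)$ generated by $T$ and $\mathbb T$.

A point $z=(\delta_z,\fm_z)$ is \emph{classical} if $\widehat\delta_z=\unr(\varphi_z)\cdot\bh_z$, with $\varphi_z$ generic and $\bh_z$ strictly dominant, and if $I(\delta_z)$ embeds in $\Pi[\fm_z]$.

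Fix a maximal ideal $\fm\subset\mathbb T$ with residue field $E$, and a continuous $\rho:\Gal_F\to H(E)$ lifting $\varepsilon$.

\begin{hyp}\label{gal}
(a) The restriction $\rho_\wp$ of $\rho$ to $\Gal_{F_\wp}$ is generic crystalline, and $\Pi^{\mathrm{lalg}}[\fm]\simeq\palg^{\oplus r}$ with $r\geq1$.

(b) $V\circ\rho$ is absolutely irreducible for some representation $V$ of $H$ with central kernel.

(c) Every point $y=(\delta,\fm)$ of algebraic weight has an affinoid neighbourhood $X$ with a continuous $\rho_X:\Gal_F\to H(\cO(X))$ such that $\rho_y=\rho$ and $f(\rho_X(\mathrm{Frob}_v))=T_{v,f}$. At each classical $z\in X$, the parameter $\rho_{z,\wp}$ is crystalline, with Frobenius $\varphi_z$ and Hodge--Tate cocharacter $\bh_z$.
\end{hyp}

By (a), $y_w=(\delta_w,\fm)$ is a point of $\mathcal E$ for each $w\in W$. Let $\mathcal V\subset H^1(F,\ad\rho)$ be the span of the classes given by the tangent vectors at the points $y_w$.

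\begin{hyp}\label{sel}
No non-zero class in $\mathcal V$ is de Rham at $\wp$. Equivalently, $\exp^*:\mathcal V\to\ff$ is injective.
\end{hyp}

A linear combination of tangent vectors, with class $c\in\mathcal V$, gives a derivation $\partial_c:\mathbb T\to E$. It depends only on $c$, since $\partial_c(T_{v,f})$ is the derivative of $f(\rho(\mathrm{Frob}_v))$ along $c$. Moreover
\begin{equation}\label{traces}
\partial_c=0\ \Longrightarrow\ c=0 .
\end{equation}
Indeed, by the Chebotarev theorem, $f\circ\rho$ is then constant along $c$ for every $f$. Taking for $f$ the characters of $H$, we see that the central part of $c$ vanishes. The rest vanishes by (b) and \cite{Car}, since $[\fh,\fh]$ is a direct summand of $\End V$.

\begin{rem}\label{compare}
Consider the group of \cite[\S5]{Han} and an absolutely irreducible automorphic $\rho$ with $\rho_\wp$ generic crystalline. Then Hyp.~\ref{gal} follows from \cite[Conj.~5.3]{Han}, by \cite[Lem.~5.6, Prop.~5.11]{Han}. The proofs of those two results do not use the non-criticality of $\rho_\wp$. Hyp.~\ref{sel} follows from \cite[Hyp.~5.13]{Han}, because $\mathcal V$ consists of polarized classes. In general, Hyp.~\ref{sel} is a weak form of the expected vanishing of the adjoint Bloch--Kato Selmer group; see \cite{Tho} for known cases.
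\end{rem}

\subsection{Companion points}

Assume Hyp.~\ref{gal}. The first lemma is standard; compare \cite[Lem.~4.11]{DingL}.

\begin{lem}\label{adjunction}
Let $\delta=\phi\mu$, with $\phi$ smooth and $\mu$ dominant. Let $V\subset\Pi$ be a closed subrepresentation such that no character $\phi\,(u\cdot\mu)$ with $u\ne1$ embeds in $J(V)$. Let $U$ be a successive extension of copies of $\delta$. Then every $B$-map $C_c^\infty(N,U)\to V$ extends to a $G$-map $I(U)\to V$.
\end{lem}

\begin{proof}
Let $K$ be the kernel of $\mathrm U(\fg)\otimes_{\mathrm U(\mathrm{Lie}\,B)}U\to\Pol(U)$. By \cite[Thm.~0.13]{Em2}, the map extends if it is balanced, that is, if the induced map $K\otimes C_c^\infty(N)\to V$ is zero.

Let $K_0\subset K$ consist of the $k$ such that $k\otimes C_c^\infty(N)$ maps to zero. It is a $(\fg,B)$-submodule. If $K/K_0\ne0$, it contains a $B$-eigenvector. The weight of this vector is different from $\mu$ and has the same infinitesimal character. So its character is $\phi\,(u\cdot\mu)$ with $u\neq1$. This character then embeds in $J(V)$, a contradiction.
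\end{proof}

If moreover $T(\mathbb Z_p)$ acts on $U$ by $\mu$, then $I(U)$ is locally algebraic. So in that case $U$ maps to $J(\Pi^{\mathrm{lalg}})$.

\begin{lem}\label{refined}
After shrinking, each $X$ in Hyp.~\ref{gal}(c) is reduced and $(\rho_{X,\wp},\widehat\delta_X)$ is a refined family.
\end{lem}

\begin{proof}
Take $X$ finite over $\mathcal W$ as above. Consider the points $z\in X$ whose weight $\lambda_z$ is algebraic, dominant and very far from the walls. They are Zariski dense. The valuation of $\delta_z$ at any fixed element is bounded on $X$. So the valuation of $\varphi_z$ is at bounded distance from $-\bh_z$. In particular $\varphi_z$ is generic.

Since $\Pi$ has an invariant norm, any character occurring in $J(\Pi)$ takes integral values on the elements of $T$ which contract $N$ \cite[Lem.~4.4.2]{Em1}. This excludes the characters $\phi_z\,(u\cdot\lambda_z)$ with $u\ne1$. By Lem.~\ref{adjunction}, the dual of the fibre of $\mathcal M(X)$ at $\lambda_z$ lies in $J(\Pi^{\mathrm{lalg}})$. So $z$ is classical, and $T\times\mathbb T$ acts semisimply on this fibre. As in \cite{Che05}, a nilpotent element of $\cO(X)$ then kills a dense set of fibres of the projective module $\mathcal M(X)$, and so is zero.

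Let $\chi\in\Xi$. The eigenvalue $\chi(\varphi_z)$ on $V_\chi$ is simple, as one sees from the valuations. By weak admissibility, the Hodge jump of its eigenline is at most $\val\chi(\varphi_z)$. This number is at bounded distance from the smallest jump $-\langle\chi,\bh_z\rangle$, and all other jumps are much larger. So the jump of the eigenline is $-\langle\chi,\bh_z\rangle$. Thus $\Hom(\cR(\chi\widehat\delta_z),D_z(V_\chi))$ is a line, spanned by a map with saturated image. These images come from the highest weight lines, so they satisfy the Pl\"ucker relations.
\end{proof}

We say that $y_w$ \emph{has a companion} if $(\phi_w\,(u\cdot\lambda),\fm)\in\mathcal E$ for some $u\neq1$. Let $M$ be the completed stalk of $\mathcal M$ at $y_w$. It is finite free over the completed local ring $R$ of weight space. A non-zero $\xi\in\mathfrak a$ is a tangent vector to weight space, so it defines a surjection $R\to E[\epsilon]$. Put $M_\xi=M\otimes_RE[\epsilon]$.

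\begin{prop}\label{companion}
(i) The refinement $w$ is non-critical for $\rho_\wp$ if and only if $y_w$ has no companion.

(ii) Let $w$ be non-critical, and assume Hyp.~\ref{sel}. Then $M_\xi^\vee\subset J(\Pi)$ is free over $E[\epsilon]$, and $\epsilon M_\xi^\vee$ is the $\delta_w$-eigenspace of $J(\Pi^{\mathrm{lalg}}[\fm])$. There is a class $c\in\mathcal V$, which at $\wp$ is $w$-trianguline of a parameter $\psi$ with $\wt\psi=\xi$, such that $T$ acts on $M_\xi^\vee$ by $\delta_w(1+\epsilon\psi)$ and $h\in\fm$ acts by $\epsilon\,\partial_c(h)$.
\end{prop}

\begin{proof}
Let $w$ be non-critical, and suppose that $(\phi_w\,(u\cdot\lambda),\fm)\in\mathcal E$. Prop.~\ref{family}(i) applies with $\boldsymbol k=u\bh$. It gives $\langle\chi,u\bh\rangle\ge\langle\chi,\bh\rangle$ for all dominant $\chi$. So $u=1$.

Now suppose that $y_w$ has no companion. Then Lem.~\ref{adjunction} applies to $V=\Pi[\fm^k]$ for every $k$. It shows that $(M/\fm_RM)^\vee\subset J(\Pi^{\mathrm{lalg}})$. By semisimplicity, this space is the $\delta_w$-eigenspace of $J(\Pi^{\mathrm{lalg}}[\fm])$. Hence $g\in\cO_{\mathcal E,y_w}$ acts on $M_\xi$ by $g(y_w)+\epsilon\,\partial(g)$, where $\partial$ is a derivation with values in $\End_E(M/\fm_RM)$.

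For each linear form $\ell$ on this matrix algebra, $\ell\circ\partial$ is a tangent vector at $y_w$. Its class $c_\ell$ is $w$-trianguline by Prop.~\ref{family}(ii), of a parameter $\psi_\ell$ with $\wt\psi_\ell=\ell(1)\xi$. Take $\xi=2\varrho$ and $\ell(1)=1$. Then Prop.~\ref{family}(iii) shows that $w$ is non-critical. This proves (i).

For (ii), suppose that $\ell(1)=0$. By \eqref{expstar}, $\exp^*(c_\ell)\in\ff\cap\fn_w=0$. So $c_\ell=0$ by Hyp.~\ref{sel}. Then $\psi_\ell=w^{-1}\tau(c_\ell)=0$, and $\ell\circ\partial$ vanishes on $\mathbb T$. Thus $\partial$ takes scalar values on $T$ and on $\mathbb T$. We may take $(c,\psi)=(c_\ell,\psi_\ell)$ for any $\ell$ with $\ell(1)=1$.
\end{proof}

\subsection{The main global result}

Let $(S,\cL)$ be the invariants of $\rho_\wp$. For $a\in E^S$, let $Q(a)$ be the extension of $\palg$ by $\pi_1(S)$ with class $q(a)$.

\begin{thm}\label{global}
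Assume Hyp.~\ref{gal} and Hyp.~\ref{sel}. Every embedding $\iota:\palg\hookrightarrow\Pi[\fm]$ extends uniquely to a map $\iota_1:\pi_1(S)\to\Pi[\fm]$. It extends further to a map $Q(a)\to\Pi[\fm]$ if and only if $a\in\cL$.
\end{thm}

\begin{proof}
For each $\nu\in S$, choose a non-critical $w$ with $\nu=w\omega_i$. Apply Prop.~\ref{companion}(ii) with $\xi=\omega_i$. We get a class $c_\nu\in\mathcal V$, and a parameter which we write as $\psi=\omega_i\log+(w^{-1}\xi_\nu)\val$. By \eqref{expstar} and the definition of a trianguline class,
\begin{equation}\label{classes}
\exp^*(c_\nu)=x_\nu,\qquad\tau(c_\nu)(p)=\xi_\nu .
\end{equation}

The embedding $\iota$ corresponds to a vector of $\epsilon M_{\omega_i}^\vee$. Dividing it by $\epsilon$ gives a map $\delta_w(1+\epsilon\psi)\to J(\Pi[\fm^2])$. By Prop.~\ref{companion}(i) and Lem.~\ref{adjunction}, we obtain a map
\[
\iota_\nu:I(\delta_w(1+\epsilon\psi))\to\Pi[\fm^2]
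\]
which extends $\iota$. Let $\mathrm{pr}$ denote the projection to the top copy of $\palg$. Checking on generators, we find that
\[
h\circ\iota_\nu=\partial_{c_\nu}(h)\,\iota\circ\mathrm{pr}\qquad(h\in\fm).
\]
By Lem.~\ref{smooth}, the source of $\iota_\nu$ has class $q_\nu+\zeta(\xi_\nu)$.

The restrictions of the $\iota_\nu$ to the $P_\nu$ are killed by $\fm$, and they glue to a map $\iota_1$. This extension of $\iota$ is unique, since an embedding $C_\nu\hookrightarrow\Pi[\fm]$ with $\nu\in S$ would give a companion of a non-critical $y_w$.

Let $a\in E^S$, and put $c=\sum a_\nu c_\nu$. Form the Baer sum of the extensions above, with coefficients $a_\nu$. By \eqref{classes}, we get an extension $Q'$ of $\palg$ by $\pi_1(S)$, and a map $\iota':Q'\to\Pi[\fm^2]$ extending $\iota_1$, such that
\[
[Q']=q(a)+\zeta(\tau(c)(p)),\qquad h\circ\iota'=\partial_c(h)\,\iota\circ\mathrm{pr}\quad(h\in\fm).
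\]

Suppose that $a\in\cL$. Then $\exp^*(c)=\sum a_\nu x_\nu=0$, so $c=0$ by Hyp.~\ref{sel}. Hence $Q'=Q(a)$, and $\iota'$ takes values in $\Pi[\fm]$.

Conversely, suppose that $\iota_1$ extends to $Q(a)\to\Pi[\fm]$. The Baer difference of $Q'$ and $Q(a)$ then maps to $\Pi[\fm^2]$, and $h\in\fm$ still acts by $\partial_c(h)\,\iota\circ\mathrm{pr}$. This difference has class $\zeta(\tau(c)(p))$. So it contains a locally algebraic subrepresentation which surjects onto the top copy of $\palg$. The image of that subrepresentation lies in $\Pi^{\mathrm{lalg}}[\fm^2]=\Pi^{\mathrm{lalg}}[\fm]$. Hence $\partial_c=0$, and $c=0$ by \eqref{traces}. Therefore $\sum a_\nu x_\nu=\exp^*(c)=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{B}]
Apply Thm.~\ref{global} to a basis of $\Hom_G(\palg,\Pi[\fm])$ and a basis of $\cL$. We get a map $\pmin(\rho_\wp)^{\oplus r}\to\Pi[\fm]$. It is injective on the socle, hence injective.

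The locally algebraic vectors of $\Pi[\fm]$ give $\bh$ and the orbit of $\varphi$. Its Jacquet module gives the non-critical refinements by Prop.~\ref{companion}(i), and hence $S$. Then Thm.~\ref{global} gives $\cL$. We conclude by Prop.~\ref{dictionary}.
\end{proof}

\begin{cor}
Assume Hyp.~\ref{gal} and Hyp.~\ref{sel}.

(i) If $G=\GSp_4$, then $\Pi[\fm]$ determines $\rho_\wp$.

(ii) Suppose that $\rho_\wp$ is non-critical, with no special $G_2$-component. Then $\Pi[\fm]$ determines $\rho_\wp$. For a non-critical generic crystalline $\rho'$, one has $\pmin(\rho')\hookrightarrow\Pi[\fm]$ if and only if $\rho'$ is conjugate to $\rho_\wp$.
\end{cor}

\begin{proof}
The statements on determination follow from Thm.~\ref{A} and Thm.~\ref{B}. Suppose that $\pmin(\rho')$ embeds in $\Pi[\fm]$. Then $\rho'$ has the same $(\varphi,\bh)$ as $\rho_\wp$, and its space of relations is contained in $\cL$ by Thm.~\ref{global}. The two spaces have the same dimension by Thm.~\ref{nc}(i), so they are equal. We conclude by Thm.~\ref{nc}(ii).
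\end{proof}

\begin{thebibliography}{99}

\bibitem{Berg} J. Bergdall, \emph{Paraboline variation over $p$-adic families of $(\varphi,\Gamma)$-modules}, Compos. Math. 153 (2017).

\bibitem{Br} C. Breuil, \emph{Socle localement analytique I}, Ann. Inst. Fourier 66 (2016).

\bibitem{BD} C. Breuil, Y. Ding, \emph{Hodge filtration and crystalline representations of $\GL_n$}, arXiv:2512.12153.

\bibitem{BHS1} C. Breuil, E. Hellmann, B. Schraen, \emph{Une interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. 367 (2017).

\bibitem{BHS3} C. Breuil, E. Hellmann, B. Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019).

\bibitem{BG} K. Buzzard, T. Gee, \emph{The conjectural connections between automorphic representations and Galois representations}, LMS Lecture Note Ser. 414 (2014).

\bibitem{Car} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).

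\bibitem{Cas} W. Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compos. Math. 40 (1980).

\bibitem{Che05} G. Chenevier, \emph{Une correspondance de Jacquet--Langlands $p$-adique}, Duke Math. J. 126 (2005).

\bibitem{Che11} G. Chenevier, \emph{On the infinite fern of Galois representations of unitary type}, Ann. Sci. \'ENS 44 (2011).

\bibitem{Col} P. Colmez, \emph{Repr\'esentations triangulines de dimension 2}, Ast\'erisque 319 (2008).

\bibitem{CF} P. Colmez, J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000).

\bibitem{DingL} Y. Ding, \emph{Simple $\mathcal L$-invariants for $\GL_n$}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{Ding} Y. Ding, \emph{$p$-adic Hodge parameters in the crystabelline representations of $\GL_n$}, arXiv:2407.21237.

\bibitem{Em0} M. Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. 164 (2006).

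\bibitem{Em1} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I}, Ann. Sci. \'ENS 39 (2006).

\bibitem{Em2} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups II}, to appear in J. Inst. Math. Jussieu.

\bibitem{Han} X. Han, \emph{$p$-adic Hodge parameters in the crystalline representations of $\GSp_4$}, arXiv:2512.05275.

\bibitem{He1} Y. He, \emph{Toward the $p$-adic Hodge parameters in the potentially crystalline representations of $\GL_n$}, arXiv:2602.21063.

\bibitem{He2} Y. He, \emph{Towards the $p$-adic Hodge parameters in semistable representations of $\GL_n(\Qp)$}, arXiv:2604.01846.

\bibitem{Kato} K. Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{\mathrm{dR}}$}, Lecture Notes in Math. 1553 (1993).

\bibitem{KPX} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).

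\bibitem{OS} S. Orlik, M. Strauch, \emph{On Jordan--H\"older series of some locally analytic representations}, J. Amer. Math. Soc. 28 (2015).

\bibitem{Tho} J. Thorne, \emph{On the vanishing of adjoint Bloch--Kato Selmer groups of irreducible automorphic Galois representations}, arXiv:2207.04925.

\bibitem{Zhu} X. Zhu, \emph{A note on integral Satake isomorphisms}, arXiv:2005.13056.

\end{thebibliography}

\end{document}
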